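\documentclass[onecolumn,draftcls]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Uh}{\hat{\mathcal{U}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lmin}{\lambda_{\mathrm{MIN}}}
\newcommand{\lmax}{\lambda_{\mathrm{MAX}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}

\title{Bounding False Alarms in the Monogenic Test for Directionality Using the Fej\'er Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Olhede, Ram\'irez and Schreier proposed a test, based on the monogenic signal, for whether a random field varies in one direction only. Their main theorem bounds its false alarm probability on an $N\times N$ patch and states that the error of the test statistic decays like $1/N$. In this paper, we replace their long approximate derivation by a short proof built on two elementary lemmas. The bound is false if read literally, as we show by counterexamples, so its hypotheses have to be made precise. Under the second-order assumptions of the original derivation, we obtain the rate $1/N$ and an asymptotic false alarm bound with a corrected constant. For Gaussian fields with a spectral density and a uniform direction, we find the best asymptotic constant. This proves the published inequality, with the published constant, for all thresholds and all large $N$, provided that the passband is not too high.
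\end{abstract}

\section{Introduction}

Contours, ridges and wakes appear in an image as patches that vary in a single direction. A convenient tool for finding them is the monogenic signal \cite{FS}, which complements the image with its two Riesz transforms and leads to a coherency index between $0$ and $1$ \cite{Unser}. On a finite patch, even a perfectly unidirectional image usually has an index below $1$. An automatic detector therefore needs a threshold.

Olhede, Ram\'irez and Schreier \cite{ORS} studied such an index, denoted $\Uh$, for random fields. Their main result \cite[Theorem~2]{ORS} concerns an $N\times N$ sample of a unidirectional bandpass field with lower cutoff $\lambda_l$. It states that $\Uh\to1$ with an error of order $1/N$, and that
\begin{equation}\label{eq:ORS}
P\big(\Uh\le1-\eta\big)\le\frac{B(\lambda_l)}{N\eta},\qquad
B(\lambda)=\frac{4}{\pi^2\lambda}-\frac{4\lambda}{9}+\frac13-\frac4{\pi^2}.
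\end{equation}
They introduce \eqref{eq:ORS} as an approximation, and derive it through nine lemmas and four appendices. The derivation takes the direction to be uniformly distributed, excludes high frequencies, and replaces the sample variance by its mean. It also drops terms of order $1/N^2$, treats certain fractional parts as independent of the direction, and truncates a Taylor series.

We know of no other derivation of \eqref{eq:ORS}. Later work extends the coherency index to self-similar and localizable Gaussian fields \cite{Polisano}. The source of the error $1-\Uh$ is well known, however. It is the edge effect of the periodogram \cite{Guyon,DK}, which appears in images as a cross in the discrete Fourier transform \cite{Moisan}. Studying linear functionals of the periodogram through their mean and variance, as we do, is also standard; see, e.g., \cite{Guillaumin}. The plan of treating a plane wave first and then superposing comes from \cite{ORS}, and so does the form of the expansion in our Lemma~\ref{lem:wave}. No result of \cite{ORS} is used.

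In Section~\ref{sec:prelim}, we express $1-\Uh$ exactly through the smallest eigenvalue of a $2\times2$ matrix, so the statistic need not be expanded. In Section~\ref{sec:test}, we state and prove the theorem. One mixed difference reduces the plane wave to two Riemann sums, and one partial fraction bound replaces the angular integrals of \cite{ORS}. We also show that \eqref{eq:ORS} can fail for a fixed direction, for a high passband, and for a non-Gaussian field. The unrestricted statement therefore cannot be proved, and Section~\ref{sec:relation} says precisely how our theorem differs from it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unidirectional random fields}

Let $s(t)=\int e^{2\pi i\lambda t}\,d\mathcal Z(\lambda)$ be a real, zero-mean, wide-sense stationary process with spectral measure $\mu$. Since $\Uh$ is scale invariant, we take $s$ to have unit variance. We assume that $s$ is \emph{bandpass}, i.e., that $\mu$ is carried by $\lambda_l\le|\lambda|\le\lambda_h$ with $0<\lambda_l\le\lambda_h<1/2$, and we put $\delta=\min(\lambda_l,1/2-\lambda_h)$. The corresponding unidirectional field is
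\[
f(\bx)=s(\bn^T\bx),\qquad \bn=[n_1,n_2]^T=[\cos\nu,\sin\nu]^T .
\]
We write $\bn_\perp=[-n_2,n_1]^T$, and call the direction \emph{oblique} if $n_1n_2\ne0$. The direction is fixed unless we call it \emph{uniform}, which means that $\nu$ is uniform on $[0,\pi)$ and independent of $s$. The average over such a $\nu$ is denoted by $E_\nu$.

\subsection{Measure of unidirectionality}

For even $N$, we observe $f$ on $\{-N/2,\dots,N/2-1\}^2$. Let $\Lambda=\{j/N:-N/2<j\le N/2\}$ and
\[
F(\bk)=N^{-2}\sum_{\bx}f(\bx)e^{-2\pi i\bk^T\bx},\qquad\bk\in\Lambda^2 .
\]
The two periodic Riesz transforms of $f$ have Fourier coefficients $-i\bu(\bk)F(\bk)$, where $\bu(\bk)=\bk/\|\bk\|$. This multiplier is ambiguous at the origin and on the Nyquist lines $k_1=1/2$ and $k_2=1/2$. At these \emph{exceptional} wavenumbers we allow any real $\bu$ with $\|\bu\|\le1$ that keeps the transforms real. By Parseval's identity, the sample variance of $f$ and the sample covariance matrix of its Riesz transforms are
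\[
T=\sum_{\bk}|F(\bk)|^2,\qquad \bJ=\sum_{\bk}\bu(\bk)\bu(\bk)^T|F(\bk)|^2 .
\]

The statistic of \cite{ORS} is $\Uh=2\lmax(\hat{\mathbf R})/\hat r-1$. With the quaternion products written out, $\hat r=T+\tr\bJ$ and $\hat{\mathbf R}=(T-\tr\bJ)\mathbf I+2\bJ$.\footnote{We use this eigenvalue definition, and set $\Uh=1$ if $T=0$. The square-root expression printed next to it in \cite{ORS} lacks a factor $2$.} Therefore
\begin{equation}\label{eq:exact}
0\le 1-\Uh=\frac{4\lmin(\bJ)}{T+\tr\bJ}\le\frac{4D}{T+\tr\bJ},
\end{equation}
where
\[
D=\bn_\perp^T\bJ\bn_\perp=\sum_{\bk}w(\bk)|F(\bk)|^2,\qquad w(\bk)=\big(\bn_\perp^T\bu(\bk)\big)^2\le1 .
\]

\subsection{Dirichlet and Fej\'er kernels}

Let $d(t)=N^{-1}\sum_{x=-N/2}^{N/2-1}e^{-2\pi itx}$, so that $|d(t)|^2=\sin^2(\pi Nt)/(N^2\sin^2\pi t)$ is the normalized Fej\'er kernel. The plane wave $e^{2\pi i\lambda\bn^T\bx}$ has Fourier coefficients $e_\lambda(\bk)=d(k_1-\lambda n_1)\,d(k_2-\lambda n_2)$. Hence
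\begin{equation}\label{eq:super}
E|F(\bk)|^2=\int|e_\lambda(\bk)|^2\,d\mu(\lambda).
\end{equation}

Let $|a|,|a'|\le\lambda_h$, and let $C$ denote constants that depend only on $\delta$. For $k\in\Lambda$ we have $|k-a|\le1-\delta$, so $|d(k-a)|\le\min\{1,C/(N|k-a|)\}$ and $\sum_k|d(k-a)|\le C\log N$. Parseval's identity and these two bounds give
\begin{equation}\label{eq:kernel}
\sum_{k\in\Lambda}|d(k-a)|^2=1,\qquad
\sum_{k\in\Lambda}|k-a|\,|d(k-a)\,d(k-a')|\le C\,\frac{\log N}{N}.
\end{equation}
For $\lambda$ in the passband, each Nyquist line, and also the origin, has a coordinate with $|k_j-\lambda n_j|\ge\delta/\sqrt2$. It follows that
\begin{equation}\label{eq:exceptional}
\sum_{\bk\text{ exceptional}}|e_\lambda(\bk)|^2\le\frac C{N^2},\qquad\text{and so}\qquad E|T-\tr\bJ|\le\frac C{N^2}.
\end{equation}

\section{Test for unidirectionality}\label{sec:test}

\subsection{Determining the threshold}

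The limiting error is described by the integral
\begin{equation}\label{eq:G}
\cG_1(\lambda,\nu)=\int_{-1/2}^{1/2}\frac{n_1^2(y-b)^2}{a^2+y^2}\,\frac{dy}{\sin^2\pi(y-b)},\qquad (a,b)=(\lambda n_1,\lambda n_2),
\end{equation}
which depends only on $|\lambda|$, $|n_1|$ and $|n_2|$. Let $\cG_2$ be the same integral with $n_1$ and $n_2$ exchanged, and put
\[
\cG=\cG_1+\cG_2,\qquad K(\lambda)=E_\nu\,\cG(\lambda,\nu),\qquad\gamma(\nu)=\int\cG(\lambda,\nu)\,d\mu(\lambda).
\]
Our explicit bounds use the following convex functions on $(0,1/2)$:
\[
c(\lambda)=\frac4{\pi^2}\,\frac{1+4\lambda^2}{1-4\lambda^2},\qquad H(\lambda)=\frac1{\pi\lambda}+c(\lambda).
\]
The maximum of $H$ over the passband is $H^*=\max\{H(\lambda_l),H(\lambda_h)\}$.

\begin{theorem}\label{th:main}
Let $f$ be a unidirectional bandpass field.
\begin{enumerate}
\item[(a)] For every direction, every even $N$, and all $\eta,\tau>0$,
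\begin{equation}\label{eq:finite}
P\big(\Uh\le1-\eta,\ T\ge\tau\big)\le\frac{2}{\delta^2\tau N\eta}.
\end{equation}
Suppose that $T\to1$ in probability. Then $N(1-\Uh)$ is bounded in probability and, for a uniform direction,
\begin{equation}\label{eq:markov}
\limsup_{N\to\infty}P\big(\Uh\le1-\xi/N\big)\le\frac1\xi\int K\,d\mu\qquad\text{for all }\xi>0 .
\end{equation}
\item[(b)] Suppose that $s$ is Gaussian and has a power spectral density. Then $N(1-\Uh)\to\gamma(\nu)>0$ in $L^1$ for every oblique direction. For a uniform direction,
\begin{equation}\label{eq:sharp}
\lim_{N\to\infty}\ \sup_{\eta>0}\ N\eta\,P\big(\Uh\le1-\eta\big)=A\le H^*,\qquad\text{where}\quad A=\sup_{\xi>0}\xi\,P\big(\gamma(\nu)\ge\xi\big).
\end{equation}
\item[(c)] In the setting of \eqref{eq:sharp}, let $N$ be sufficiently large. Then \eqref{eq:ORS} holds for all $\eta>0$ if $A<B(\lambda_l)$, and fails for some $\eta$ if $A>B(\lambda_l)$. The first case occurs whenever $\lambda_l\le1/8$ and $\lambda_h\le2/5$.
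\end{enumerate}
\end{theorem}

\subsection{Derivations}

We first compute the contribution of one plane wave to $D$, then bound the resulting integral, and finally superpose the waves.

\begin{lemma}\label{lem:wave}
For $\lambda$ in the passband, $L_N(\lambda,\nu)=\sum_{\bk}w(\bk)|e_\lambda(\bk)|^2$ satisfies $NL_N\le1/(2\delta^2)$. If the direction is oblique, then as $N\to\infty$,
\[
NL_N=\sin^2(\pi Nb)\,\cG_1+\sin^2(\pi Na)\,\cG_2+o(1).
\]
\end{lemma}

\begin{IEEEproof}
Let $\bt=\bk-\lambda\bn$. If $\bk$ is not exceptional, then $|\lambda|\sqrt{w(\bk)}$ is the distance from $\lambda\bn$ to the line spanned by $\bk$, which is at most $\|\bt\|$. If $\bk$ is exceptional, then $\|\bt\|\ge\delta$. In both cases
\begin{equation}\label{eq:w}
w(\bk)\le\min\Big(1,\frac{\|\bt\|^2}{\delta^2}\Big)\le\frac{\sin^2\pi t_1+\sin^2\pi t_2}{4\delta^2},
\end{equation}
because $|\sin\pi t|\ge2\min(|t|,\delta)$ for $|t|\le1-\delta$. Since $\sin^2(\pi t)|d(t)|^2\le N^{-2}$, summing over $\bk$ with \eqref{eq:kernel} proves the first claim.

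For the second claim, \eqref{eq:exceptional} allows us to replace $w$ by $w_0(\bk)=(n_1k_2-n_2k_1)^2/\|\bk\|^2$, with $w_0(\mathbf0)=0$. As $w_0(a,b)=0$, the remainder
\[
r(\bk)=w_0(k_1,k_2)-w_0(a,k_2)-w_0(k_1,b)
\]
is a mixed difference of $w_0$. If $|t_1|\le|a|/2$ or $|t_2|\le|b|/2$, it is the integral of $\partial_1\partial_2w_0$ over a rectangle of area $|t_1t_2|$ at distance at least $\min(|a|,|b|)/2$ from the origin. Otherwise $|r|\le2\le8|t_1t_2|/|ab|$. Thus $|r|\le C_{a,b}|t_1t_2|$ everywhere, and by \eqref{eq:kernel} the remainder contributes $O(N^{-2}\log^2N)$ to $L_N$.

In the term $w_0(a,k_2)$, the sum over $k_1$ equals one. Moreover, $\sin^2\pi N(k_2-b)=\sin^2\pi Nb$ on $\Lambda$. The contribution of this term to $NL_N$ is therefore
\[
\sin^2(\pi Nb)\cdot\frac1N\sum_{y\in\Lambda}\frac{w_0(a,y)}{\sin^2\pi(y-b)},
\]
with the summand extended continuously to $y=b$. The second factor is a Riemann sum for \eqref{eq:G}, whose integrand is continuous. The term $w_0(k_1,b)$ is symmetric.
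\end{IEEEproof}

\begin{lemma}\label{lem:G}
For $0<\lambda<1/2$,
\[
\cG(\lambda,\nu)\le\frac{|n_1|+|n_2|}{\pi\lambda}+c(\lambda)\le\big(|n_1|+|n_2|\big)H(\lambda).
\]
\end{lemma}

\begin{IEEEproof}
Insert $\pi^2/\sin^2\pi t=\sum_{j\in\mathbb Z}(t+j)^{-2}$ into \eqref{eq:G}. In the terms with $j\neq0$, bound the first fraction, which is $w_0(a,y)$, by one. With $q=4\lambda^2$, and using $a^2\le qy^2$ for $|y|\ge1/2$, we get
\begin{align*}
\pi^2\cG_1&\le\int_{-1/2}^{1/2}\frac{n_1^2\,dy}{a^2+y^2}+\int_{|y|>1/2}\frac{dy}{(y-b)^2}\\
&\le\frac{\pi|n_1|}{\lambda}-\frac{4n_1^2}{1+q}+\frac4{1-qn_2^2}
\ \le\ \frac{\pi|n_1|}\lambda+4n_2^2+\frac{4q}{1-q}.
\end{align*}
Adding the same bound for $\cG_2$ gives the first inequality. The second holds because $|n_1|+|n_2|\ge1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}(a)]
By \eqref{eq:super} and Lemma~\ref{lem:wave}, $E[D]=\int L_N\,d\mu\le1/(2\delta^2N)$. By \eqref{eq:exact}, $1-\Uh\le4D/T$. Markov's inequality now gives \eqref{eq:finite}, and taking $\tau=1/2$ gives boundedness in probability.

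For an oblique direction, Lemma~\ref{lem:wave} and bounded convergence yield
\begin{equation}\label{eq:mean}
2N\,E[D]=\gamma(\nu)-\int\big[\cos(2\pi N\lambda n_2)\,\cG_1+\cos(2\pi N\lambda n_1)\,\cG_2\big]\,d\mu+o(1).
\end{equation}
All terms here are bounded uniformly in $\nu$, by the two lemmas. For a uniform direction, $|n_1|$ and $|n_2|$ have densities. Hence, for each $\lambda$, the $\nu$-average of the bracket tends to zero by the Riemann--Lebesgue lemma, and so $2N\,E[D]\to\int K\,d\mu$. For $0<\theta<1$, \eqref{eq:exact} gives
\[
P\big(\Uh\le1-\xi/N\big)\le\frac{2N\,E[D]}{\theta\xi}+P(T+\tr\bJ<2\theta).
\]
The last term tends to zero by \eqref{eq:exceptional}. Letting $\theta\to1$ proves \eqref{eq:markov}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}(b)]
We first show that $T$ and $ND$ concentrate. A real symmetric quadratic form $\mathbf W$ in a centered Gaussian vector with covariance $\boldsymbol\Sigma$ has variance $2\tr(\mathbf W\boldsymbol\Sigma\mathbf W\boldsymbol\Sigma)$. For the weights $v=1$ and $v=w$, which give $T$ and $D$, this reads
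\[
\var\sum_{\bk}v|F|^2=2\iint\Big|\sum_{\bk}v\,e_\lambda\overline{e_{\lambda'}}\Big|^2d\mu(\lambda)\,d\mu(\lambda').
\]
By \eqref{eq:kernel}, the Cauchy--Schwarz inequality, and $|a-a'|\le|k-a|+|k-a'|$,
\[
\sum_{\bk}|e_\lambda e_{\lambda'}|\le\prod_{j=1}^2\min\Big(1,\frac{C\log N}{N|\lambda-\lambda'||n_j|}\Big).
\]
The diagonal $\lambda=\lambda'$ is a null set, and one $|n_j|$ is at least $1/\sqrt2$. Hence $\var T\to0$, uniformly in $\nu$. Now fix an oblique direction. Then $N\sum w\,e_\lambda\overline{e_{\lambda'}}$ tends to zero off the diagonal, and it is bounded by Lemma~\ref{lem:wave} and Cauchy--Schwarz. Hence $\var(ND)\to0$. Since $\mu$ has a density, the integral in \eqref{eq:mean} tends to zero by the Riemann--Lebesgue lemma. Thus, in probability,
\[
T\to1,\qquad\tr\bJ\to1,\qquad2ND\to\gamma(\nu).
\]

Next we pass from $D$ to $\lmin(\bJ)$. The entry $V=\bn^T\bJ\bn_\perp$ satisfies $|V|\le\sum\sqrt w\,|F|^2$. So $E|V|\le C\log N/N$ by \eqref{eq:super}, \eqref{eq:kernel} and \eqref{eq:w}, and $NV^2\to0$ in probability. Also, $\lmax(\bJ)$ lies between $\tr\bJ-D$ and $\tr\bJ$. Computing $\det\bJ$ in the basis $\bn,\bn_\perp$, we find
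\[
N\lmin(\bJ)=\frac{(\tr\bJ-D)\,ND-NV^2}{\lmax(\bJ)}\to\frac{\gamma(\nu)}2 .
\]
By \eqref{eq:exact}, $X_N=N(1-\Uh)$ converges to $\gamma(\nu)$ in probability.

To obtain convergence in $L^1$, we bound the second moment of $X_N\le4ND/T$. Both $D$ and $T$ have the form $\sum_j\beta_j\zeta_j^2$, with $\beta_j\ge0$ and independent standard normal $\zeta_j$. Minkowski's inequality gives $E[(ND)^4]\le105\,(N\,E[D])^4\le C$. For $T$ we have $\sum\beta_j=1$ and $2\sum\beta_j^2=\var T$, so $\max\beta_j\le1/10$ for all large $N$, uniformly in $\nu$. Concavity of the logarithm then gives
\[
E[e^{-zT}]=\prod_j(1+2z\beta_j)^{-1/2}\le(1+z/5)^{-5},\qquad
E[T^{-4}]=\frac16\int_0^\infty z^3E[e^{-zT}]\,dz\le C .
\]
So $E[X_N^2]\le C$ for all large $N$ and all $\nu$. Therefore $E|X_N-\gamma(\nu)|\to0$, both for an oblique and for a uniform direction.

Let the direction be uniform. For $0<\theta<1$ and all $\xi>0$,
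\[
\xi\,P(X_N\ge\xi)\le\xi\,P\big(\gamma(\nu)\ge\theta\xi\big)+\frac{E|X_N-\gamma(\nu)|}{1-\theta},
\]
and the same holds with $X_N$ and $\gamma(\nu)$ exchanged. Taking suprema over $\xi$, and letting $N\to\infty$ and then $\theta\to1$, proves the limit in \eqref{eq:sharp}.

Finally, Lemma~\ref{lem:G} gives $\gamma(\nu)\le H^*(|n_1|+|n_2|)$. The factor $|n_1|+|n_2|$ is distributed as $\sqrt2\cos\alpha$, with $\alpha$ uniform on $[0,\pi/4]$. Since $\alpha\cos\alpha$ increases on this interval,
\[
A\le H^*\max_{0\le\alpha\le\pi/4}\ \sqrt2\cos\alpha\cdot\frac{4\alpha}\pi=H^*.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}(c)]
The criterion follows from \eqref{eq:sharp}. Both $B$ and $B-H$ are decreasing, and
\[
B(\tfrac18)=\frac{28}{\pi^2}+\frac5{18}>3.11,\qquad
H(\tfrac18)=\frac8\pi+\frac{68}{15\pi^2}<3.01,\qquad
H(\tfrac25)=\frac5{2\pi}+\frac{164}{9\pi^2}<2.65 .
\]
So, for $\lambda_l\le1/8$, the convex function $H$ is below $B(\lambda_l)$ at both ends of $[\lambda_l,2/5]$. Hence $A\le H^*<B(\lambda_l)$.
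\end{IEEEproof}

\subsection{Relationship with the original statement}\label{sec:relation}

Part (a) is the setting of the derivation in \cite{ORS}, where the condition $T\to1$ is implicit in replacing $T$ by its mean.\footnote{For a uniform direction, this condition costs nothing if $s$ is strictly stationary and almost surely nonzero. For irrational $\tan\nu$ the shifts $\bn^T\bx$, $\bx\in\mathbb Z^2$, are dense in $\mathbb R$, so the mean ergodic theorem gives $T\to\sigma^2>0$, the conditional mean of $s(0)^2$ given the shift-invariant events. The stationary process $s/\sigma$ has the same $\Uh$. It is annihilated by every filter that annihilates $s$, so it is bandpass with the same cutoffs.} The function $K$ is the exact value of the quantity that is approximated there by $B$. Lemma~\ref{lem:G} gives $K(\lambda)\le4/(\pi^2\lambda)+c(\lambda)$. For $\lambda_l\le1/8$ and $\lambda_h\le2/5$, checking this convex bound at the endpoints shows that the constant in \eqref{eq:markov} is less than $B(\lambda_l)+0.6$.

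The next result, which is not needed for Theorem~\ref{th:main}, explains the form of that theorem. By (i), the limit $\int K\,d\mu$ of $N\,E[1-\Uh]$ in part (b) exceeds $B(\lambda_l)$ for narrow passbands. So \eqref{eq:ORS} cannot follow from Markov's inequality alone. By (ii)--(iv), the conditions on the direction, the passband and the distribution cannot simply be omitted.

\begin{proposition}\label{prop:counter}
The following statements hold.
\begin{enumerate}
\item[(i)] $K(\lambda)>B(\lambda)$ for all $0<\lambda<1/2$.
\item[(ii)] For every $\lambda_l$, there is a Gaussian field with a spectral density and a fixed direction that violates \eqref{eq:ORS} for all large $N$.
\item[(iii)] If $\lambda_l$ is close enough to $1/2$, every Gaussian field with a spectral density and a uniform direction violates \eqref{eq:ORS} for all large $N$.
\item[(iv)] For all $\lambda_l<\lambda_h$, there is a strictly stationary field with a spectral density, a uniform direction and $T\to1$ for which $N\,P(\Uh\le1/2)$ is unbounded.
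\end{enumerate}
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:counter}.
\end{IEEEproof}

Two limitations of Theorem~\ref{th:main} are not known to be necessary. First, like the derivation in \cite{ORS}, we obtain \eqref{eq:ORS} only for large $N$, and how large depends on the spectrum. Second, for non-Gaussian fields and for line spectra, we prove the limiting bound \eqref{eq:markov} with $\int K\,d\mu$, and we do not decide whether $B(\lambda_l)$ could always take its place at low cutoffs.

\section{Conclusions}

The finite-sample behavior of the monogenic test follows from an eigenvalue identity, a mixed difference, and one bound on an integral. For Gaussian fields with a spectral density, the argument also gives a tighter threshold, as asked for in \cite{ORS}: the leading term $4/(\pi^2\lambda_l)$ becomes $1/(\pi\lambda_l)$. Moreover, since $\gamma(\nu)\le\sqrt2H^*$, the threshold $1-\xi/N$ with $\xi>\sqrt2H^*$ has vanishing false alarm probability in every oblique direction. A natural extension would be an explicit patch size beyond which \eqref{eq:ORS} holds.

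\appendices

\section{Proof of Proposition \ref{prop:counter}}\label{app:counter}

\emph{(i)} For $\nu\in[0,\pi)$ we have $b\ge0$, and \eqref{eq:G} is the integral of $w_0(a,b+t)/\sin^2\pi t$ over $[-1/2-b,1/2-b]$. For $1/2-b\le t\le1/2$, we have $|t-1|\ge|t|$ and $|b+t-1|\le|b+t|$, so $w_0(a,b+t-1)\ge w_0(a,b+t)$. Hence
\[
\cG_1\ge\int_{-1/2}^{1/2}\frac{w_0(a,b+t)}{\sin^2\pi t}\,dt .
\]
The right side is the integral used in \cite{ORS}. It is unchanged by $\bn\mapsto-\bn$, so we may average $\nu$ over the full circle. With $z=ite^{-i\nu}/\lambda$, we have $2w_0(a,b+t)=1-\mathrm{Re}[(1+z)/(1+\bar z)]$. By the geometric series, the mean of $(1+z)/(1+\bar z)$ is $1-|z|^2$ if $|z|<1$, and $0$ if $|z|>1$. Therefore
\[
K(\lambda)=2E_\nu\cG_1\ge\int_{-1/2}^{1/2}\frac{\min(1,t^2/\lambda^2)}{\sin^2\pi t}\,dt
>\int_{-1/2}^{1/2}\min\Big(1,\frac{t^2}{\lambda^2}\Big)\Big(\frac1{\pi^2t^2}+\frac13\Big)dt=B(\lambda).
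\]

\emph{(ii)} By (i), some oblique $\nu$ has $\cG(\lambda_l,\nu)>B(\lambda_l)$. By continuity, $\gamma(\nu)>\xi>B(\lambda_l)$ for some $\xi$ if $\lambda_h$ is close enough to $\lambda_l$. For $\eta=\xi/N$, the left side of \eqref{eq:ORS} tends to one by Theorem~\ref{th:main}(b), while the right side is $B(\lambda_l)/\xi<1$.

\emph{(iii)} Take $\lambda=1/2$ and, by symmetry, $0<n_1\le n_2$. Then $a\le b$, so $w_0(a,y)\ge n_1^2$ for $y\le0$. Using this for $\cG_1$, and $|\sin\pi t|\le\pi|t|$ for $\cG_2$, we find
\begin{align*}
\cG_1&\ge n_1^2\int_b^{b+1/2}\frac{dt}{\sin^2\pi t}=\frac{2(1-n_2^2)}{\pi\sin\pi n_2}\ge\frac{2(1+n_2)}{\pi^2},\\
\cG_2&\ge\frac{n_2^2}{\pi^2}\int_{-b}^{b}\frac{dy}{b^2+y^2}=\frac{n_2}\pi .
\end{align*}
Since $n_2\ge1/\sqrt2$, this gives $\cG(1/2,\nu)>0.57$. For oblique $\nu$, $\cG$ is continuous at $\lambda=1/2$. So $P(\gamma(\nu)\ge0.57)\to1$ as $\lambda_l\to1/2$, uniformly in $\mu$. But $B(1/2)=4/\pi^2+1/9<0.52$, so $A>B(\lambda_l)$ for $\lambda_l$ near $1/2$.

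\emph{(iv)} We construct a field whose energy often lies in one corner of the patch. Let $\beta=(\lambda_h-\lambda_l)/3$. Let $\lambda_0$ be uniform on the middle third of $[\lambda_l,\lambda_h]$, and let $\theta$ and $\phi$ be uniform on $[0,2\pi)$, all independent. For a positive integer $M$, define
\[
s_M(t)=c_M\cos^M(\theta+2\pi\beta t/M)\cos(2\pi\lambda_0t+\phi),
\]
where $c_M$ makes the variance one. This process is strictly stationary and has a spectral density in the passband. Its square is a trigonometric polynomial with constant term $1$ and frequencies in $(-1,1)$, so $T\to1$. As $M\to\infty$,
\[
\frac{s_M(t)}{c_M\cos^M\theta}\to e^{-2\pi\beta t\tan\theta}\cos(2\pi\lambda_0t+\phi).
\]

By stationarity, we may take the patch to be $\{0,\dots,N-1\}^2$. The event
\[
\{n_1\ge1/2,\ n_2\ge1/2,\ \cos\phi\ge1/2,\ \pi\beta\tan\theta\ge4\}
\]
has a probability $p>0$ that does not depend on $M$ or $N$. On this event, the limiting image is at least $1/2$ at the origin and has modulus at most $e^{-4(x_1+x_2)}$ elsewhere. Since $(1-e^{-4})^{-2}-1<1/20$, there is for each $N$ an $M(N)$ such that
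\[
\sum_{\bx\ne\mathbf0}|f(\bx)|\le|f(\mathbf0)|/10
\]
with probability at least $p/2$. When this holds, all $|F(\bk)|$ lie between $0.9$ and $1.1$ times $|f(\mathbf0)|/N^2$. By symmetry, the sum of $\bu\bu^T$ over the $N^2-2N$ non-exceptional wavenumbers is $\frac12(N^2-2N)\mathbf I$. So, for $N\ge8$, \eqref{eq:exact} gives
\[
1-\Uh\ge\frac{2\lmin(\bJ)}T\ge\frac{0.81}{1.21}\Big(1-\frac2N\Big)\ge\frac12 .
\]
Finally, choose $M=M(4^j)$ with probability $2^{-j}$, $j\ge1$, independently of everything else. This mixture is strictly stationary, has a spectral density in the passband, and satisfies $T\to1$. Yet $P(\Uh\le1/2)\ge p/(2\sqrt N)$ for all $N=4^j\ge16$.

\begin{thebibliography}{9}

\bibitem{FS}
M.~Felsberg and G.~Sommer, ``The monogenic signal,'' \emph{IEEE Trans. Signal Process.}, vol.~49, no.~12, pp.~3136--3144, 2001.

\bibitem{Unser}
M.~Unser, D.~Sage, and D.~Van De Ville, ``Multiresolution monogenic signal analysis using the Riesz--Laplace wavelet transform,'' \emph{IEEE Trans. Image Process.}, vol.~18, no.~11, pp.~2402--2418, 2009.

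\bibitem{ORS}
S.~C. Olhede, D.~Ram\'irez, and P.~J. Schreier, ``Detecting directionality in random fields using the monogenic signal,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, pp.~6491--6510, 2014. We refer to the version arXiv:1304.2998.

\bibitem{Polisano}
K.~Polisano, M.~Clausel, V.~Perrier, and L.~Condat, ``Riesz-based orientation of localizable Gaussian fields,'' \emph{Appl. Comput. Harmon. Anal.}, 2021, arXiv:1708.00267.

\bibitem{Guyon}
X.~Guyon, ``Parameter estimation for a stationary process on a $d$-dimensional lattice,'' \emph{Biometrika}, vol.~69, no.~1, pp.~95--105, 1982.

\bibitem{DK}
R.~Dahlhaus and H.~K\"unsch, ``Edge effects and efficient parameter estimation for stationary random fields,'' \emph{Biometrika}, vol.~74, no.~4, pp.~877--882, 1987.

\bibitem{Moisan}
L.~Moisan, ``Periodic plus smooth image decomposition,'' \emph{J. Math. Imaging Vision}, vol.~39, no.~2, pp.~161--179, 2011.

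\bibitem{Guillaumin}
A.~P. Guillaumin, A.~M. Sykulski, S.~C. Olhede, and F.~J. Simons, ``The debiased spatial Whittle likelihood,'' arXiv:1907.02447.

\end{thebibliography}

\end{document}
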